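\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\title[Weak-Strong Uniqueness for a Fluid in an Elastic Shell]{Weak-Strong Uniqueness and the Inviscid Limit for a Fluid Enclosed by a Nonlinear Elastic Shell}
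\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a three-dimensional inviscid fluid, isentropic or incompressible, bounded by an undamped nonlinear shell of Koiter type. For finite-energy data and every adiabatic exponent $\gamma>1$, we construct dissipative solutions up to geometric degeneration. We prove their weak-strong uniqueness, with no restriction on the vorticity and no regularity of the shell beyond the energy class. The same estimate gives the vanishing viscosity limit under Navier slip, with a rate, at fixed or vanishing Mach number. The main tool, adapted from the work of Li and Wiedemann on rigid bodies, is a modification of the test function in a layer whose thickness depends on the viscosity.
\end{abstract}

\keywords{fluid-structure interaction, Euler equations, Koiter shell, dissipative solution, weak-strong uniqueness, vanishing viscosity limit}
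\maketitle

\section{Introduction}
\subsection{Mathematical description}

We study a fluid whose container is wholly or partly made of a thin elastic shell. Let $\Omega$ be a smooth, bounded, connected domain in $\mathbb R^3$ or in $\mathbb T^2\times\mathbb R$. One component $M$ of $\partial\Omega$ is the shell at rest. The remainder $\Sigma$ is rigid and may be empty. Let $n$ be the outward unit normal on $M$. We fix $z_0<0<z_1$ such that
\[
(y,z)\mapsto x=y+z\,n(y)
\]
embeds $M\times[z_0,z_1]$ away from $\Sigma$. In this collar we write $\dd x=J(y,z)\dd y\dd z$, and we decompose a vector field as $v=(v^\parallel,v^z)$, where $v\cdot\nabla=v^\parallel\cdot\nabla_y+v^z\partial_z$.

A displacement $\eta:M\to[z_0,z_1]$ places the shell at $\Gamma_\eta=\{z=\eta(y)\}$. The fluid then occupies the domain $\Omega_\eta$ bounded by $\Gamma_\eta$ and $\Sigma$, with outward normal $N$. We put $\Omega^*=\Omega_{z_1}$ and abbreviate $f(y,\eta(y))$ by $f(\eta)$. Differential operators applied to functions on $M$ are those of $M$.

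The density $\rho$, the velocity $u$, the pressure $p$ and the displacement $\eta$ satisfy
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0 &&\text{in }\Omega_{\eta(t)},\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=0 &&\text{in }\Omega_{\eta(t)},\\
&\partial_t^2\eta+K'(\eta)=(Jp)(\eta) &&\text{on }M,
\end{aligned}\right.
\end{equation}
with the impermeability conditions
\begin{equation}\label{eq:bc}
u^z-u^\parallel\cdot\nabla\eta=\partial_t\eta\quad\text{on }\Gamma_{\eta(t)},\qquad u\cdot N=0\quad\text{on }\Sigma,
\end{equation}
and initial data $(\rho_0,u_0,\eta_0,\eta_1)$ for $(\rho,u,\eta,\partial_t\eta)$. We treat two cases together.
\begin{itemize}
\item[(C)] The fluid is isentropic. Then $p=p(\rho)=a\rho^\gamma-p_e$, where $a>0$, $\gamma>1$, and $p_e\ge0$ is the exterior pressure. We set $H(\rho)=\frac{a}{\gamma-1}\rho^\gamma+p_e$, so that $p=\rho H'-H$.
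\item[(I)] The fluid is incompressible. Then $\rho=1$, the pressure is an unknown, and we set $H=0$.
\end{itemize}

The elastic energy is $K(\eta)=\int_M\cL\dd y$, with
\begin{equation}\label{eq:K}
\cL=\tfrac12A(y,\eta)[\nabla^2\eta,\nabla^2\eta]+B(y,\eta,\nabla\eta):\nabla^2\eta+W(y,\eta,\nabla\eta).
\end{equation}
Here $A$ is symmetric and positive definite, $B$ and $W$ are polynomials in $\nabla\eta$, and all coefficients are smooth on $M\times[z_0,z_1]$. We assume that, among displacements with values in $[z_0,z_1]$, $K$ is nonnegative and its sublevel sets are bounded in $H^2(M)$. The total energy is
\[
E=\int_{\Omega_\eta}\Big(\tfrac12\rho|u|^2+H(\rho)\Big)\dd x+\tfrac12\|\partial_t\eta\|_{L^2}^2+K(\eta).
\]

\begin{remark}
These assumptions cover the plate energy $\frac12\int|\nabla^2\eta|^2$ and the linear Koiter shell of \cite{LR,BS}. They also cover the nonlinear Koiter shell of \cite{MS}. In that model the change of metric is $\nabla\eta\otimes\nabla\eta$ plus a function of $(y,\eta)$, and the change of curvature is $J(\eta)\nabla^2\eta$ plus a polynomial of degree two in $\nabla\eta$. Thus the membrane energy bounds $\nabla\eta$ in $L^4$, and the bending energy then bounds $\nabla^2\eta$ in $L^2$.
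\end{remark}

The \emph{viscous system} depends on a viscosity $\nu\ge0$, a friction coefficient $\lambda\ge0$ and a structural damping $\kappa\ge0$. Let $\mathbb Du$ be the symmetric gradient, and let $\mathbb S(u)=2\mathbb Du+\mu\dv u\,\mathbb I$ with a fixed $\mu>-\frac23$. We add $\nu\dv\mathbb S(u)$ to the right-hand side of the momentum equation, keep \eqref{eq:bc}, and impose
\begin{equation}\label{eq:visc}
\left\{
\begin{aligned}
&\big(\nu\mathbb S(u)N+\lambda(u-\partial_t\eta\,n)\big)\times N=0&&\text{on }\partial\Omega_{\eta(t)},\\
&\partial_t^2\eta-\kappa\Delta\partial_t\eta+K'(\eta)=\big(pN-\nu\mathbb S(u)N\big)\cdot n\,\tfrac{\mathrm dS}{\mathrm dy}&&\text{on }M.
\end{aligned}\right.
\end{equation}
Shell velocities are understood to vanish on $\Sigma$.

\subsection{Literature review and main results}

For a viscous fluid adhering to a plate or a shell, weak solutions were constructed in \cite{CDEG,Gr,LR,MS} in the incompressible case and in \cite{BS} in the compressible case. Weak-strong uniqueness for such models is studied in \cite{SS,Tr,NM}, by arguments that rely on the viscous dissipation. With Navier slip at the structure, weak solutions were obtained in \cite{MC} in two dimensions and in \cite{LMN,MR} in three dimensions.

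The inviscid theory is more recent. For a flat reference configuration, local strong solutions are studied in \cite{KT} for an incompressible fluid, in \cite{BKMT} for a nonlinear plate, and in \cite{KNT} for a gas. Irrotational weak solutions are constructed in \cite{AKT}.

For a \emph{rigid} body in an inviscid fluid, measure-valued solutions and their weak-strong uniqueness were treated by Caggio et al.\ \cite{CKNRT} in the incompressible case and by Li and Wiedemann \cite{LW} in the compressible case. Inviscid limits with a rigid body are the subject of \cite{BNR,Conv}. For a deformable structure, the closest result known to us is due to Liu, Mitra and Ne\v casov\'a \cite{LMN}. They justify the limit in which the viscosity and the Mach number vanish together, for a flat reference geometry and well-prepared data. We have not found in the literature a weak-strong uniqueness theorem for \eqref{eq:model}, or an inviscid limit at fixed Mach number, even for a linear plate.

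In this paper we prove both, for curved nonlinear shells. Our first result provides the generalized solutions.

\begin{theorem}[Existence of Dissipative Solutions]\label{thm:ex}
Let $T>0$, $\nu\ge0$ and $\lambda=\kappa=0$. In case {\rm(C)} let $\gamma>1$ if $\nu=0$, and $\gamma>\frac65$ if $\nu>0$. Suppose that
\[
\eta_0\in H^2(M),\quad z_0<\eta_0<z_1,\quad \eta_1\in L^2(M),\quad \sqrt{\rho_0}\,u_0\in L^2(\Omega_{\eta_0}).
\]
In case {\rm(C)} let $0\le\rho_0\in L^\gamma(\Omega_{\eta_0})$ and $\rho_0\not\equiv0$. In case {\rm(I)} let $\rho_0=1$, and let $u_0$ be solenoidal and compatible with \eqref{eq:bc}.

Then there are $T^*\in(0,T]$ and a dissipative solution on $[0,T^*)$ in the sense of Definition~\ref{def:sol}. Either $T^*=T$, or $\eta$ reaches $z_0$ or $z_1$ at time $T^*$. The constant $C_0$ in the definition depends only on the geometry, $K$ and $\gamma$.
\end{theorem}

By a \emph{strong solution} we mean a solution $(\bar\rho,\bar u,\bar p,\bar\eta)$ of \eqref{eq:model}--\eqref{eq:bc} on $[0,T]$ that is $C^6$ up to the boundary and satisfies $\bar\rho>0$ and $z_0<\bar\eta<z_1$. We fix $C^6$ extensions of $\bar\rho,\bar u,\bar p$ to $[0,T]\times\overline{\Omega^*}$, with $\bar\rho>0$ and $\bar p=p(\bar\rho)$ in case (C), and with $\bar\rho=1$ in case (I). The distance to a dissipative solution is measured by
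\begin{equation}\label{eq:dist}
\cE=\int_{\Omega_\eta}\Big(\tfrac12\rho|u-\bar u|^2+H(\rho|\bar\rho)\Big)\dd x+\|\partial_t\eta-\partial_t\bar\eta\|_{L^2}^2+\|\eta-\bar\eta\|_{H^2}^2,
\end{equation}
where $H(\rho|R)=H(\rho)-H(R)-H'(R)(\rho-R)$.

\begin{theorem}[Weak-Strong Uniqueness]\label{thm:ws}
Let $\nu=\lambda=\kappa=0$. In case {\rm(I)}, and in case {\rm(C)} with any $\gamma>1$, let $(\rho,u,\eta,\cD)$ be a dissipative solution on $[0,T')$, $T'\le T$, with the same initial data as a strong solution. Then
\[
\eta=\bar\eta,\qquad \rho=\bar\rho,\qquad u=\bar u,\qquad \cD=0\qquad\text{almost everywhere}.
\]
\end{theorem}

\begin{theorem}[Stability and Inviscid Limit]\label{thm:lim}
Fix a strong solution and the constant $C_0$.
\begin{enumerate}[(i)]
\item There are $c_*,C>0$ such that every dissipative solution on $[0,T')$, $T'\le T$, with
\[
\cX:=\cE(0)+\nu+\lambda+\kappa\le c_*
\]
satisfies
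\begin{equation}\label{eq:main}
\cE(t)+\cD(t)\le C\cX\qquad\text{for a.e. }t\in(0,T').
\end{equation}
In particular, for small $\cX$ the solutions of Theorem~\ref{thm:ex} have $T^*=T$.
\item Let the strong solution be of type {\rm(I)}, and let the dissipative solution be of type {\rm(C)} with $p_e=a$. Then {\rm(i)} holds with constants independent of $a$, provided that we add $a^{-1}$ to $\cX$ and replace $\bar\rho$ in \eqref{eq:dist} by the function $R=1+O(a^{-1})$ defined by $H'(R)=H'(1)+\bar p$.
\end{enumerate}
\end{theorem}

For equal initial data and $\lambda,\kappa=O(\nu)$, the convergence rate in the energy norm is therefore $\sqrt\nu$. In part (ii), $a^{-1/2}$ plays the role of the Mach number, and no relation between the small parameters is needed.

\begin{remark}\label{rem:scope}
Our momentum balance allows the fluid test function to slide along the shell. Appendix~\ref{app} derives it from the usual weak formulation when $\nu,\kappa>0$, under integrability conditions that hold for incompressible fluids and for $\gamma>6$. For curved nonlinear shells that derivation also uses $\nabla^2\eta\in L^2_tL^q_y$ for some $q>2$. For smaller $\gamma$, or for $\kappa=0$, we do not claim that every distributional solution of the viscous system is dissipative in our sense. Theorem~\ref{thm:ex} supplies viscous dissipative solutions for $\kappa=\lambda=0$ and all $\gamma>\frac65$. We do not treat clamped edges, tangential displacements or the no-slip condition.
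\end{remark}

The starting point of the proof is an idea of Li and Wiedemann \cite[Section 2.3, Step 2]{LW}; related layer constructions appear in \cite{GH}. The admissible test functions depend on the position of the interface, and hence on the viscosity, so they must be modified in a thin layer. Since the momentum flux is only integrable, the modification must be controlled in $C^1$. In \cite{LW} this is achieved by matching the normal component to first order.

A shell creates a further obstacle, because $H^2(M)$ does not embed in $W^{1,\infty}(M)$. Mapping one fluid domain onto the other produces a test function with unbounded gradient. Testing with a smooth extension of $\bar u$ produces the term $|\nabla\eta||\nabla^2\eta|^2$, which need not be integrable.

We proceed as follows. In a layer of thickness $\delta$ around the strong interface, we make $\bar u^\parallel$ independent of $z$. We then correct the normal component so that the divergence changes only by $O(\delta)$. The resulting field acts on every shell inside the layer by a normal variation and a smooth reparametrization, and both are meaningful at finite energy. The modification costs $O(\delta^3)$ in the relative energy. The shells therefore remain at distance $O(\delta^{3/2})$, well inside the layer, and we may take $\delta=\cX^{1/3}$.

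The relative energy method goes back to Dafermos \cite{Da}. Its use with defect measures follows \cite{BDS,FGSW}, and an inequality form of the momentum balance similar to ours is discussed in \cite{ELW}. Variations by reparametrization are the classical inner variations of the calculus of variations.

Section~2 introduces dissipative solutions and proves Theorem~\ref{thm:ex}. Section~3 constructs the modified test function and proves Theorems~\ref{thm:ws} and~\ref{thm:lim}. The Appendix compares our formulation with the usual one.

\section{Existence of Dissipative Solutions}
\subsection{Fundamental Results for the Shell Energy}

Let $g(t,y,z)$ be a scalar function and $w(t,y)$ a tangent field on $M$, both of class $C^4$. We consider variations of the form
\begin{equation}\label{eq:b}
b=g(\eta)-w\cdot\nabla\eta .
\end{equation}
At finite energy $b$ is only in $H^1(M)$. The next lemma shows that it can nevertheless be used as a test function.

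\begin{lemma}\label{lem:P}
For $\eta$ of class $C^4$,
\begin{equation}\label{eq:P}
\int_M\partial_t\eta\,\partial_tb\dd y-\langle K'(\eta),b\rangle=\cP(t;\eta,\partial_t\eta),
\end{equation}
where
\[
\cP(t;\eta,\xi)=\int_M\big(Q_2[Z,Z]+Q_1\cdot Z+Q_0\big)\dd y,\qquad Z=(\xi,\nabla^2\eta).
\]
The coefficient $Q_2$ depends only on $(t,y,\eta)$, and $|Q_2|\le C(\|g(t)\|_{C^1}+\|w(t)\|_{C^1})$. The functions $Q_0,Q_1$ are polynomials in $\nabla\eta$ with coefficients depending on $(t,y,\eta)$. All coefficients are continuous together with two derivatives in $\eta$.

Consequently $\cP(t;\cdot)$ is a $C^2$ function of $(\eta,\xi)\in H^2\times L^2$. Its derivatives up to order two are bounded on bounded sets, uniformly in $t$.
\end{lemma}

\begin{proof}
An integration by parts turns the first term of \eqref{eq:P} into
\[
\int_M\partial_t\eta\,\big((\partial_tg)(\eta)-\partial_tw\cdot\nabla\eta\big)+\big((\partial_zg)(\eta)+\tfrac12\dv w\big)|\partial_t\eta|^2\dd y .
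\]
By the chain rule, $\langle K'(\eta),g(\eta)\rangle$ has the stated form, and only $g$ and $\partial_zg$ enter its quadratic part.

For the term with $w$, a partition of unity lets us assume that $w$ is supported in a chart. There we use Euclidean derivatives and absorb the area element into $\cL$, which preserves the form \eqref{eq:K}. Write $\cL_{q}$ and $\cL_{X}$ for the derivatives with respect to $q=\partial\eta$ and $X=\partial^2\eta$, and $\cL_{y_k}$ for the explicit derivative in $y_k$. Since the total derivative $\partial_k(w^k\cL)$ has integral zero,
\begin{multline}\label{eq:inner}
\langle K'(\eta),w\cdot\nabla\eta\rangle=\int\Big(-\partial_kw^k\,\cL-w^k\cL_{y_k}+\cL_{q_i}\partial_iw^k\partial_k\eta\\
+\cL_{X_{ij}}\big(2\partial_iw^k\partial_{jk}\eta+\partial_{ij}w^k\partial_k\eta\big)\Big)\dd y .
\end{multline}
The functions $\cL_q$ and $\cL_X$ are affine in $X$, and the coefficient of $X$ in $\cL_X$ does not depend on $q$. Hence \eqref{eq:inner} has the stated form.

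The last assertion follows from H\"older's inequality, since $H^2(M)$ embeds in $C(M)$ and in $W^{1,r}(M)$ for all $r<\infty$.
\end{proof}

\subsection{Definition of Dissipative Solutions}

Let $\eta$ be continuous on $[0,\tau]\times M$, with values in $(z_0,z_1)$. A field $\varphi\in C^4([0,\tau]\times\overline{\Omega^*};\mathbb R^3)$ that is tangent to $\partial\Omega^*$ is called \emph{adapted to $\eta$ on $[0,\tau]$} if, for some $r>0$ and some tangent field $w$,
\begin{equation}\label{eq:adapt}
\varphi^\parallel=w(t,y)\quad\text{for }z>\eta(t,y)-r,
\end{equation}
and, in case (I), $\dv\varphi=0$ in $\Omega_{\eta+r}$. Adaptedness persists under uniformly small changes of $\eta$.

We associate with $\varphi$ the function $b$ in \eqref{eq:b} and the form $\cP$, taking $g=\varphi^z$. For $f\in C^1$ and $\eta(t)\in H^2$, the divergence theorem gives
\begin{equation}\label{eq:flux}
\int_{\Omega_\eta}\dv(f\varphi)\dd x=\int_M(Jf)(\eta)\,b\dd y .
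\end{equation}

The dissipative effects in \eqref{eq:visc} are collected in the nonnegative symmetric form
\begin{multline*}
\cV(u,\xi;\varphi,b)=\nu\int_{\Omega_\eta}\mathbb S(u):\nabla\varphi\dd x+\lambda\int_{\partial\Omega_\eta}(u-\xi n)\cdot(\varphi-bn)\dd S\\
+\kappa\int_M\nabla\xi\cdot\nabla b\dd y .
\end{multline*}
Terms with a zero coefficient are omitted. We put $\cK=\cV(u,\partial_t\eta;u,\partial_t\eta)$ and
\begin{equation}\label{eq:N}
\mathcal N(\varphi)=\int_{\Omega_\eta}\big(\rho u\cdot\partial_t\varphi+\rho u\otimes u:\nabla\varphi+p(\rho)\dv\varphi\big)\dd x .
\end{equation}
The pressure term in \eqref{eq:N} is omitted in case (I).

\begin{definition}\label{def:sol}
We call $(\rho,u,\eta,\cD)$ a \emph{dissipative solution} on $[0,T)$ if the following properties hold. Quantities at time $0$ are evaluated at the initial data.
\begin{enumerate}[(1)]
\item \textbf{Basic regularity.} We have $\eta\in L^\infty_tH^2\cap W^{1,\infty}_tL^2$, $\eta(0)=\eta_0$, and $z_0<\eta<z_1$. The density is nonnegative, vanishes outside $\Omega_\eta$, and equals $1$ in $\Omega_\eta$ in case {\rm(I)}. Moreover $E,\cD\in L^\infty(0,T)$, $\cD\ge0$, and $\cK$ is well defined and integrable.

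\item \textbf{Conservation of mass.} For every $\psi\in C^1([0,T]\times\overline{\Omega^*})$ and a.e.\ $t$,
\begin{equation}\label{eq:mass}
\Big[\int_{\Omega_\eta}\rho\psi\dd x\Big]_0^t=\int_0^t\!\!\int_{\Omega_\eta}\rho(\partial_t\psi+u\cdot\nabla\psi)\dd x\dd t' .
\end{equation}

\item \textbf{Balance of momentum.} There is a constant $C_0$ such that, for every $\tau<T$, every $\varphi$ adapted to $\eta$ on $[0,\tau]$, and a.e.\ $t<\tau$,
\begin{multline}\label{eq:mom}
\bigg|\Big[\int_{\Omega_\eta}\rho u\cdot\varphi\dd x+\int_M\partial_t\eta\,b\dd y\Big]_0^t
-\int_0^t\big(\mathcal N(\varphi)+\cP-\cV(u,\partial_t\eta;\varphi,b)\big)\dd t'\bigg|\\
\le C_0\int_0^t\|\varphi(t')\|_{C^1(\Omega^*)}\,\cD(t')\dd t' .
\end{multline}
Here $\cP=\cP(t';\eta,\partial_t\eta)$.

\item \textbf{Energy inequality.} For a.e.\ $t$,
\begin{equation}\label{eq:en}
E(t)+\cD(t)+\int_0^t\cK\dd t'\le E(0).
\end{equation}
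\end{enumerate}
\end{definition}

\begin{remark}
A classical solution is a dissipative solution with $\cD=0$. To see this, multiply the fluid equation by $\varphi$ and the shell equation by $b$. The interface forces cancel because $\varphi-bn$ is tangent to $\Gamma_\eta$. In general, $\cD$ accounts for both oscillations and concentrations.
\end{remark}

\subsection{Existence of Dissipative Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Steps 1--4 treat case (C), and Step 5 treats case (I).

\smallskip
\textbf{Step 1: The approximate system.}
We let the gas fill $\Omega^*$ and replace the shell by a frictionless potential barrier. For $\ep\in(0,1)$, let $V=\ep^{-1}(z-\eta)_+^3$ and $V'=\partial_zV$, both extended by zero below the collar.

Let $\mathbb Y_\ep$ be spanned by the first eigenfunctions of $\Delta$ on $M$. Take a sequence of smooth fields tangent to $\partial\Omega^*$ whose span is dense among the tangent fields in $H^3(\Omega^*)$, and let $\mathbb X_\ep$ be spanned by its first elements. We write $P_\ep$ both for the $L^2$ projection onto $\mathbb Y_\ep$ and for the $H^3$ projection onto $\mathbb X_\ep$. By Rellich's theorem, we can choose the dimensions so large that
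\begin{equation}\label{eq:proj}
\|\phi-P_\ep\phi\|_{H^3}\le\ep^3\|\phi\|_{H^4},\qquad\|\beta-P_\ep\beta\|_{H^2}\le\ep^3\|\beta\|_{H^3}
\end{equation}
for all tangent fields $\phi$ and all functions $\beta$ on $M$.

We seek $u(t)\in\mathbb X_\ep$ and $\eta(t)\in\mathbb Y_\ep$ such that $\partial_t\rho+\dv(\rho u)=0$ in $\Omega^*$ and, for all $\phi\in\mathbb X_\ep$ and $\beta\in\mathbb Y_\ep$,
\begin{equation}\label{eq:gal}
\begin{aligned}
&\frac{\mathrm d}{\mathrm dt}\int_{\Omega^*}\rho u\cdot\phi=\int_{\Omega^*}\big(\rho u\otimes u:\nabla\phi+a\rho^\gamma\dv\phi-(\rho\nabla V+\ep u)\cdot\phi\big)-\nu\int_{\Omega_\eta}\mathbb S(u):\nabla\phi,\\
&\int_M\big(\partial_t^2\eta\,\beta+\ep\Delta^2\eta\,\Delta^2\beta+p_eJ(\eta)\beta\big)+\langle K'(\eta),\beta\rangle=\int_{\Omega^*}\rho V'\beta .
\end{aligned}
\end{equation}
Taking $\phi=u$ and $\beta=\partial_t\eta$ gives
\begin{equation}\label{eq:galen}
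E_\ep(t)+\int_0^t\Big(\cK+\ep\|u\|_{L^2(\Omega^*)}^2\Big)\dd t'=E_\ep(0),
\end{equation}
where
\[
E_\ep=\int_{\Omega^*}\Big(\tfrac12\rho|u|^2+\tfrac{a}{\gamma-1}\rho^\gamma+\rho V\Big)+p_e|\Omega_\eta|+\tfrac12\|\partial_t\eta\|_{L^2}^2+K(\eta)+\tfrac\ep2\|\Delta^2\eta\|_{L^2}^2 .
\]

We choose smooth approximate data with positive density. They can be chosen so that $(\rho,\rho u,\eta,\partial_t\eta)(0)$ converges to the given data in $L^\gamma\times L^1\times H^2\times L^2$ and $E_\ep(0)\to E(0)$. To do so, first approximate $u_0$ by smooth compactly supported fields, and $\eta_0,\eta_1$ by finite sums of eigenfunctions. Next approximate $\rho_0$ by a smooth function supported below the approximate shell, and add $\ep^2$ to it. Finally apply $P_\ep$ to the velocity and take a diagonal sequence.

Let $\Phi$ be the flow of $u$, so that $\rho\circ\Phi=\rho(0)/\det\nabla\Phi$. In Lagrangian variables, \eqref{eq:gal} and $\partial_t\Phi=u\circ\Phi$ form a locally Lipschitz ordinary differential equation for $(\Phi,u,\eta,\partial_t\eta)\in C^1\times\mathbb X_\ep\times\mathbb Y_\ep^2$.

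For fixed $\ep$, \eqref{eq:galen} bounds $\int\|u\|_{C^2}\dd t$. Hence $\nabla\Phi$, $\rho$ and $\rho^{-1}$ stay bounded, and then so does $u$. The solution $(\rho_\ep,u_\ep,\eta_\ep)$ therefore exists up to a time $T_\ep$, which is either $T$ or the first time at which $\eta_\ep$ reaches $z_0$ or $z_1$.

Extend $\eta_\ep$ as a constant in time after $T_\ep$. It is bounded in $L^\infty_tH^2\cap W^{1,\infty}_tL^2$. Along a subsequence,
\begin{equation}\label{eq:etaconv}
\eta_\ep\to\eta\quad\text{in }C([0,T];W^{1,r}(M))\text{ for all }r<\infty .
\end{equation}
Let $T^*>0$ be the first time at which $\eta$ reaches $z_0$ or $z_1$, or $T$ if there is none. If $\tau<T^*$, then $T_\ep>\tau$ for small $\ep$.

\smallskip
\textbf{Step 2: The approximation of test functions.}
Let $\varphi$ be adapted to $\eta$ on $[0,\tau]$. For small $\ep$ it is also adapted to $\eta_\ep$. Put $b_\ep=\varphi^z(\eta_\ep)-w\cdot\nabla\eta_\ep$, and use $\phi=P_\ep\varphi$ and $\beta=P_\ep b_\ep$ in \eqref{eq:gal}.

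We claim that removing the projections costs $o(1)$. It costs nothing in the two linear terms of the shell equation, because $\mathbb Y_\ep$ is spanned by eigenfunctions. For the other terms we use \eqref{eq:proj}, the convergence $P_\ep\partial_t\varphi\to\partial_t\varphi$ in $H^3$, and the bounds
\[
\|b_\ep\|_{H^3}\le C_\varphi\ep^{-1/2},\qquad |V'|\le C\ep^{-1},\qquad|\nabla V|\le C\ep^{-3/2},\qquad\|K'(\eta_\ep)\|_{H^{-2}}\le C .
\]
The drag term $\ep u_\ep$ contributes $O(\sqrt\ep)$.

We now add the two equations. By \eqref{eq:adapt}, the two barrier terms combine to
\[
-\int_{\Omega^*}\rho_\ep V'\big(\varphi^z-w\cdot\nabla\eta_\ep-b_\ep\big)=-\int_{\Omega^*}\rho_\ep V'\big(\varphi^z(y,z)-\varphi^z(y,\eta_\ep)\big).
\]
Since $(z-\eta_\ep)V'=3V$, this is bounded by $C\|\varphi\|_{C^1}\int\rho_\ep V$.

For the regularizing term, the chain rule and the uniform $H^2$ bound give
\[
\Delta^2b_\ep=-w\cdot\nabla\Delta^2\eta_\ep+r_1+r_2,
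\]
where $|r_1|\le C\|\varphi\|_{C^1}|\nabla^4\eta_\ep|$ and $\|r_2\|_{L^2}\le C_\varphi(1+\|\eta_\ep\|_{H^{7/2}})$. Interpolation gives $\|\eta_\ep\|_{H^{7/2}}\le C\ep^{-3/8}$. After an integration by parts,
\[
\ep\Big|\int_M\Delta^2\eta_\ep\,\Delta^2b_\ep\Big|\le C\|\varphi\|_{C^1}\,\ep\|\Delta^2\eta_\ep\|_{L^2}^2+o(1).
\]

Using \eqref{eq:P} and \eqref{eq:flux}, we arrive at
\begin{multline}\label{eq:galmom}
\Big[\int_{\Omega^*}\rho_\ep u_\ep\cdot\varphi+\int_M\partial_t\eta_\ep\,b_\ep\Big]_0^t
=\int_0^t\bigg(\int_{\Omega^*}\big(\rho_\ep u_\ep\cdot\partial_t\varphi+\rho_\ep u_\ep\otimes u_\ep:\nabla\varphi+a\rho_\ep^\gamma\dv\varphi\big)\\
-\int_{\Omega_{\eta_\ep}}\big(p_e\dv\varphi+\nu\mathbb S(u_\ep):\nabla\varphi\big)+\cP(t';\eta_\ep,\partial_t\eta_\ep)+\mathcal J_\ep\bigg)\dd t'+o(1),
\end{multline}
where
\[
|\mathcal J_\ep|\le C\|\varphi\|_{C^1}d_\ep,\qquad d_\ep=\int_{\Omega^*}\rho_\ep V+\tfrac\ep2\|\Delta^2\eta_\ep\|_{L^2}^2 .
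\]

\smallskip
\textbf{Step 3: The construction of $(\rho,u,\cD)$ for $\nu=0$.}
Along a further subsequence, and locally on $[0,T^*)$, we have $\rho_\ep\to\rho$ in $C_w(L^\gamma)$. Also $\rho_\ep u_\ep\rightharpoonup m$ weakly-$*$ in $L^\infty_tL^{2\gamma/(\gamma+1)}$. The bound on $\int\rho_\ep V$ forces $\rho=0$ outside $\Omega_\eta$. Lower semicontinuity of $|m|^2/\rho$ allows us to write $m=\rho u$ with $\sqrt\rho\,u\in L^\infty_tL^2$. Equation \eqref{eq:mass} follows.

For each $\zeta\in\mathbb R^3$, the function $(m\cdot\zeta)^2/\rho$ is convex, and so is $\rho^\gamma$. Hence, weakly-$*$ in $L^\infty_t\mathcal M(\overline{\Omega^*})$,
\[
\rho_\ep u_\ep\otimes u_\ep\rightharpoonup\rho u\otimes u+\mathfrak R,\qquad a\rho_\ep^\gamma\rightharpoonup a\rho^\gamma+\mathfrak p,
\]
with $\mathfrak R$ positive semidefinite and $\mathfrak p\ge0$.

Let $Z_\ep=(\partial_t\eta_\ep,\nabla^2\eta_\ep)$, with weak limit $Z=(\partial_t\eta,\nabla^2\eta)$. Let $d_s$ and $d$ be the weak-$*$ limits in time of $\|Z_\ep-Z\|_{L^2}^2$ and $d_\ep$. By \eqref{eq:etaconv}, all coefficients in $K$ and $\cP$ converge strongly. Expanding the quadratic parts around $Z$, we see that the weak-$*$ limit of $\cP(\cdot;\eta_\ep,\partial_t\eta_\ep)$ differs from $\cP(\cdot;\eta,\partial_t\eta)$ by at most $C\|\varphi\|_{C^1}d_s$.

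Since $A$ is positive definite, the same expansion gives
\[
\cD:=\operatorname*{w^*\text{-}lim}_{\ep\to0}E_\ep-E\ \ge\ \tfrac12\operatorname{tr}\mathfrak R(\overline{\Omega^*})+\tfrac1{\gamma-1}\mathfrak p(\overline{\Omega^*})+c\,d_s+d .
\]
We multiply \eqref{eq:galen} and \eqref{eq:galmom} by nonnegative functions of $t$, integrate, and let $\ep\to0$. Using also $b_\ep\to b$ in $C_tL^2$, we obtain \eqref{eq:en} and \eqref{eq:mom}. The constant $C_0$ depends only on the geometry, $A$ and $\gamma$.

\smallskip
\textbf{Step 4: The case $\nu>0$.}
It remains to identify the viscous term. We use the Korn--Poincar\'e inequality \cite[Theorem 10.17]{FN}. If $G$ is a bounded Lipschitz domain, $\varrho\ge0$, $\int_G\varrho\ge m_0>0$ and $\|\varrho\|_{L^\gamma}\le m_1$, then
\[
\|v\|_{H^1(G)}\le C(G,m_0,m_1,\gamma)\Big(\|\mathbb Dv\|_{L^2(G)}+\int_G\varrho|v|\Big).
\]
On a short time interval, take $G=\Omega_\zeta$, where $\zeta$ is smooth and slightly below $\eta$. By H\"older's inequality and the bound on $\int\rho_\ep V$, the domain $G$ contains half of the mass for small $\ep$. Thus $u_\ep$ is bounded in $L^2_tH^1(G)$.

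We now define $u$ as the local weak limit of $u_\ep$. Since $\gamma>\frac65$, we have $\rho_\ep\to\rho$ in $C_tH^{-1}(G)$, and hence $m=\rho u$. Moreover $1_{\Omega_{\eta_\ep}}\mathbb Du_\ep\rightharpoonup1_{\Omega_\eta}\mathbb Du$ in $L^2$. The viscous term in \eqref{eq:galmom} therefore converges, and $\int_0^t\cK$ is lower semicontinuous. The rest of Step 3 is unchanged.

\smallskip
\textbf{Step 5: The incompressible case.}
Apply the result just proved with $\gamma=2$, $p_e=a$ and $\rho_0=1$, and let $a\to\infty$. By conservation of mass, we may replace $H(\rho)$ in \eqref{eq:en} by $H(\rho)-2a\rho=a(\rho-1)^2$. The initial energy is then that of case (I).

As in Step 1, the displacements $\eta_a$ converge in the sense of \eqref{eq:etaconv} along a subsequence, and we define $T^*$ from the limit $\eta$. Also $\rho_a\to1_{\Omega_\eta}$ in $L^\infty_tL^2$.

A field adapted to $\eta$ in the sense of case (I) is, for large $a$, adapted to $\eta_a$ and solenoidal in $\Omega_{\eta_a}$. The pressure therefore drops out of \eqref{eq:mom}. Since $C_0$ does not depend on $a$, the limit passage of Steps 3 and 4 applies again. The weak-$*$ limit of $\cD_a$ is added to the new defect. This completes the proof.
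\end{proof}

\section{Weak-Strong Uniqueness}

In this section we fix a strong solution. Constants may depend on it and on $C_0$, but never on the layer thickness $\delta$. We define
\[
(R,h,P)=(\bar\rho,H'(\bar\rho),\bar p)\quad\text{in case (C)},\qquad(R,h,P)=(1,\bar p,\bar p)\quad\text{in case (I)}.
\]
In both cases
\begin{equation}\label{eq:thermo}
\nabla_{t,x}P=R\,\nabla_{t,x}h,\qquad H(\rho|R)=H(\rho)-h\rho+P .
\end{equation}
Write $D_v=\partial_t+v\cdot\nabla$. On $\overline{\Omega_{\bar\eta}}$, the strong solution satisfies
\begin{equation}\label{eq:strong}
D_{\bar u}\bar u+\nabla h=0,\qquad D_{\bar u}R+R\dv\bar u=0 .
\end{equation}

\subsection{Change of Coordinates and Modification of the Test Function}

In the collar we replace $z$ by the volume coordinate
\[
s=S(t,y,z)=\int_{\bar\eta(t,y)}^zJ(y,z')\dd z' .
\]
Then $\dd x=\dd y\dd s$, and the strong interface is $\{s=0\}$. For a field $v$, put $v^s=D_vS$. In the coordinates $(t,y,s)$,
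\begin{equation}\label{eq:coord}
D_v=\partial_t+v^\parallel\cdot\nabla_y+v^s\partial_s,\qquad\dv v=\dv_yv^\parallel+\partial_sv^s .
\end{equation}
By \eqref{eq:bc}, $\bar u^s=0$ at $s=0$.

Define
\[
w=\bar u^\parallel|_{s=0},\qquad\omega=\partial_s\bar u^s|_{s=0},\qquad U_*^\parallel=w,\qquad U_*^s=\omega s .
\]
The field $U_*$ is $C^4$ in the collar and equals $\bar u$ on the strong interface. Let $\Lambda_\delta=\{|s|\le2\delta\}$. At each time, this layer has volume $4\delta|M|$.

\begin{lemma}\label{lem:U}
There is $\delta_0\in(0,1)$ such that, for every $\delta\in(0,\delta_0]$, there is a field $U\in C^4([0,T]\times\overline{\Omega^*})$, tangent to $\partial\Omega^*$, with the following properties.
\begin{enumerate}[(a)]
\item $U=\bar u$ below $\Lambda_\delta$. Also $U=U_*$ for $-\delta\le s\le2\delta$, and $U^\parallel=w$ for $s\ge-\delta$.
\item $\|U(t)\|_{C^1(\Omega^*)}\le C$.
\item In $\Lambda_\delta$, we have $|U-\bar u|+|D_UU+\nabla h|+|D_UR+R\dv U|\le C\delta$.
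\item If $\dv\bar u=0$ in $\Omega_{\bar\eta}$, then $\dv U=0$ in and below $\Lambda_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth nondecreasing function $\Psi$ with $\Psi(s)=s$ for $s\le-2$ and $\Psi(s)=0$ for $s\ge-1$. Put $\psi(s)=\delta\Psi(s/\delta)$. Suppressing $(t,y)$, define
\begin{equation}\label{eq:U}
U^\parallel=w+\psi'(s)\big(\bar u^\parallel(\psi(s))-w\big),\qquad U^s=\bar u^s(\psi(s))+\big(s-\psi(s)\big)\omega .
\end{equation}
Set $U=\bar u$ below the collar. To make $U$ tangent to $\{z=z_1\}$, multiply $U^z$ by a fixed cutoff that equals $1$ on a neighborhood of $\Lambda_{\delta_0}$ and below it. Property (a) is immediate.

By \eqref{eq:coord}, in $\Lambda_\delta$ we have the exact identity
\begin{equation}\label{eq:divU}
\dv U=\psi'(s)\,(\dv\bar u)(\psi(s))+\big(1-\psi'(s)\big)(\dv\bar u)(0).
\end{equation}
Since $\psi\le0$, this proves (d). It also gives $\dv U=(\dv\bar u)(0)+O(\delta)$.

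In $\Lambda_\delta$ we have $|\psi|\le2\delta$, $|\psi'|\le C$ and $|\psi''|\le C/\delta$. Therefore $U^\parallel-w$ and $U^s$ are $O(\delta)$, and so are their derivatives in $t$ and $y$. Their $s$-derivatives are bounded, because $\psi''$ is multiplied by $\bar u^\parallel(\psi)-w=O(\delta)$.

The Cartesian components of $U$ are $D_Ux$, where $x=x(t,y,s)$ is the inverse change of coordinates. It follows that they satisfy
\[
U=\bar u(0)+O(\delta),\qquad\nabla_{t,y}U=\nabla_{t,y}\bar u(0)+O(\delta),\qquad\partial_sU=O(1).
\]
This proves (b) and the first bound in (c).

In $D_UU$, the derivative $\partial_sU$ is multiplied by $U^s=O(\delta)$. Hence
\[
D_UU=(\partial_t+w\cdot\nabla_y)\bar u(0)+O(\delta)=(D_{\bar u}\bar u)(0)+O(\delta).
\]
In the same way, $D_UR=(D_{\bar u}R)(0)+O(\delta)$. The remaining bounds in (c) follow from \eqref{eq:strong} at $s=0$.
\end{proof}

From now on, $b$ and $\cP$ are those associated with $U_*$. They do not depend on $\delta$, and $b=\partial_t\bar\eta$ when $\eta=\bar\eta$. For $(\eta,\xi)\in H^2\times L^2$, put
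\[
\theta=\eta-\bar\eta,\qquad\vartheta=\xi-\partial_t\bar\eta,\qquad\bar f=\partial_t^2\bar\eta+K'(\bar\eta)=(J\bar p)(\bar\eta).
\]
We introduce
\begin{align*}
\cF_s(t;\eta,\xi)&=\tfrac12\|\vartheta\|_{L^2}^2-\int_M\vartheta\,(b-\partial_t\bar\eta)+K(\eta)-K(\bar\eta)-\langle K'(\bar\eta),\theta\rangle,\\
\cG(t;\eta)&=\tfrac12\|\partial_t\bar\eta\|_{L^2}^2+\int_M\partial_t\bar\eta\,(b-\partial_t\bar\eta)-K(\bar\eta)-\langle K'(\bar\eta),\theta\rangle .
\end{align*}
Expanding the square gives
\begin{equation}\label{eq:FG}
\cF_s=\tfrac12\|\xi\|_{L^2}^2+K(\eta)-\int_M\xi\,b+\cG .
\end{equation}

Integrating by parts in the term $w\cdot\nabla\eta$, we can write $\cG=\int_MG(t,y,\eta)\dd y$ with a $C^3$ function $G$. Set
\[
\dot{\cG}(t;\eta,\xi)=\int_M\big((\partial_tG)(\eta)+(\partial_zG)(\eta)\,\xi\big)\dd y,\qquad\cR=\dot{\cG}-\cP+\int_M\bar f\,(\xi-b)\dd y .
\]
For a path $\eta\in W^{1,\infty}_tL^2$, the time derivative of $\cG$ is $\dot{\cG}(t;\eta,\partial_t\eta)$.

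\begin{lemma}\label{lem:shell}
Let $(\eta,\xi)$ range over a bounded subset of $H^2\times L^2$, with $z_0\le\eta\le z_1$. Put $Y=\|\vartheta\|_{L^2}^2+\|\theta\|_{H^2}^2$. Then
\[
cY-C\|\theta\|_{L^2}^2\le\cF_s\le CY,\qquad|\cR|\le CY .
\]
\end{lemma}

\begin{proof}
Let $\tilde\eta$ lie on the segment from $\bar\eta$ to $\eta$. By \eqref{eq:K} and H\"older's inequality,
\[
\Big|K''(\tilde\eta)[\theta,\theta]-\int_MA(\tilde\eta)[\nabla^2\theta,\nabla^2\theta]\Big|\le C\|\theta\|_{H^2}\|\theta\|_{W^{1,6}} .
\]
Also $\|b-\partial_t\bar\eta\|_{L^2}\le C\|\theta\|_{H^1}$. The bounds on $\cF_s$ follow from Taylor's formula and the inequality $\|\theta\|_{W^{1,6}}\le\sigma\|\theta\|_{H^2}+C_\sigma\|\theta\|_{L^2}$, valid for every $\sigma>0$.

By Lemma~\ref{lem:P}, $\cR(t;\cdot)$ is $C^2$ on $H^2\times L^2$, with second derivative bounded on bounded sets. It therefore suffices to show that $\cR$ and its first derivative vanish at $(\bar\eta,\partial_t\bar\eta)$.

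Let $\eta(t)$ be any $C^4$ path, and set $f=\partial_t^2\eta+K'(\eta)$. By \eqref{eq:P},
\[
\frac{\mathrm d}{\mathrm dt}\Big(\tfrac12\|\partial_t\eta\|_{L^2}^2+K(\eta)\Big)=\int_Mf\,\partial_t\eta,\qquad\frac{\mathrm d}{\mathrm dt}\int_M\partial_t\eta\,b=\cP+\int_Mfb .
\]
Differentiating \eqref{eq:FG} along this path gives
\begin{equation}\label{eq:R}
\cR=\frac{\mathrm d}{\mathrm dt}\cF_s-\int_M(f-\bar f)(\partial_t\eta-b).
\end{equation}

Fix a time $t_0$ and functions $\theta_0,\theta_1\in C^\infty(M)$. Apply \eqref{eq:R} to the path $\eta=\bar\eta+\sigma\big(\theta_0+(t-t_0)\theta_1\big)$. Both $f-\bar f$ and $\partial_t\eta-b$ are $O(\sigma)$. The function $\cF_s$ is $C^3$ in $(t,\sigma)$, and for all $t$ it vanishes at $\sigma=0$ together with its $\sigma$-derivative. Hence its time derivative is $O(\sigma^2)$.

Thus $\cR(t_0;\bar\eta+\sigma\theta_0,\partial_t\bar\eta+\sigma\theta_1)=O(\sigma^2)$. Smooth directions are dense, so the claim follows.
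\end{proof}

\subsection{Proof of Theorems~\ref{thm:ws} and~\ref{thm:lim} (Relative energy analysis)}

Theorem~\ref{thm:ws} is the case $\cX=0$ of Theorem~\ref{thm:lim}(i), so we prove Theorem~\ref{thm:lim}. We may assume $\cX\le1$. Then $E(0)\le C$, and \eqref{eq:en} keeps $(\eta,\partial_t\eta)$ in a fixed bounded subset of $H^2\times L^2$.

\smallskip
\textbf{Step 1: The relative energy inequality.}
Fix $\delta\in(0,\delta_0]$, and let $\tau<T'$ be such that
\begin{equation}\label{eq:boot}
\varsigma(t):=\max_{y\in M}\big|S(t,y,\eta(t,y))\big|<\delta\qquad\text{for all }t\in[0,\tau].
\end{equation}
By Lemma~\ref{lem:U}, $U$ is adapted to $\eta$ on $[0,\tau]$ and equals $U_*$ near $\Gamma_\eta$. Define
\[
\cF_f=\int_{\Omega_\eta}\Big(\tfrac12\rho|u-U|^2+H(\rho|R)\Big)\dd x,\qquad\cF=\cF_f+\cF_s(t;\eta,\partial_t\eta).
\]
By \eqref{eq:thermo} and \eqref{eq:FG},
\begin{equation}\label{eq:expand}
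\cF=E-\Big(\int_{\Omega_\eta}\rho u\cdot U+\int_M\partial_t\eta\,b\Big)+\int_{\Omega_\eta}\rho\big(\tfrac12|U|^2-h\big)+\int_{\Omega_\eta}P+\cG .
\end{equation}

We treat the first three terms by \eqref{eq:en}, by \eqref{eq:mom} with $\varphi=U$, and by \eqref{eq:mass} with $\psi=\frac12|U|^2-h$. The fluid terms combine through the pointwise identity
\begin{multline*}
-u\cdot D_uU+D_u\big(\tfrac12|U|^2-h\big)\\
=-(u-U)\otimes(u-U):\nabla U-(u-U)\cdot(D_UU+\nabla h)-D_Uh .
\end{multline*}
For the fourth term, \eqref{eq:flux} and \eqref{eq:thermo} give
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_{\Omega_\eta}P&=\int_{\Omega_\eta}\partial_tP+\int_M(JP)(\eta)\,\partial_t\eta\\
&=\int_{\Omega_\eta}\big(R\,D_Uh+P\dv U\big)+\int_M(JP)(\eta)(\partial_t\eta-b).
\end{align*}
For the fifth term, $\dot{\cG}-\cP=\cR-\int_M\bar f(\partial_t\eta-b)$ by definition.

Adding these relations and using Lemma~\ref{lem:U}(b), we obtain, for a.e.\ $t<\tau$,
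\begin{equation}\label{eq:rei}
\cF(t)+\cD(t)+\int_0^t\cK\dd t'\le\cF(0)+\int_0^t\Big(C\cD+\sum_{i=1}^5\cI_i\Big)\dd t',
\end{equation}
where
\begin{align*}
\cI_1&=-\int_{\Omega_\eta}\rho\,(u-U)\otimes(u-U):\nabla U,\\
\cI_2&=-\int_{\Omega_\eta}\rho\,(u-U)\cdot(D_UU+\nabla h),\\
\cI_3&=-\int_{\Omega_\eta}\Big((\rho-R)D_Uh+\big(p(\rho)-P\big)\dv U\Big),\\
\cI_4&=\int_M\big((JP)(\eta)-\bar f\big)(\partial_t\eta-b)+\cR,\\
\cI_5&=\cV(u,\partial_t\eta;U,b).
\end{align*}
In case (I), $\cI_3=0$.

\smallskip
\textbf{Step 2: Estimates of the remainder.}
Let $\cE_\delta=\cF_f+Y$, where $Y$ is as in Lemma~\ref{lem:shell} with $\xi=\partial_t\eta$. In case (C), strict convexity gives
\begin{equation}\label{eq:convex}
H(\rho|R)\ge c\,a\min\{|\rho-R|^2,|\rho-R|\}.
\end{equation}
In both cases it follows that
\begin{equation}\label{eq:layer}
\int_{\Lambda_\delta}\rho\le C(\delta+\cF_f),\qquad\delta\int_{\Lambda_\delta\cap\Omega_\eta}|\rho-R|\le C(\delta^3+\cF_f).
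\end{equation}
By \eqref{eq:boot}, every point of $\Omega_\eta$ lies in or below $\Lambda_\delta$. Below the layer, $U=\bar u$ and \eqref{eq:strong} holds.

Lemma~\ref{lem:U} and \eqref{eq:layer} now give
\[
|\cI_1|\le C\cF_f,\qquad|\cI_2|\le\int_{\Omega_\eta}\rho|u-U|^2+C\delta^2\int_{\Lambda_\delta}\rho\le C(\cF_f+\delta^3).
\]

In case (C) we have $p'(R)=RH''(R)$ and $p(\rho)-P-p'(R)(\rho-R)=(\gamma-1)H(\rho|R)$. Therefore
\[
\cI_3=-\int_{\Omega_\eta}\Big((\rho-R)H''(R)\big(D_UR+R\dv U\big)+(\gamma-1)H(\rho|R)\dv U\Big).
\]
Lemma~\ref{lem:U}(c) and \eqref{eq:layer} yield $|\cI_3|\le C(\cF_f+\delta^3)$. This is where the first-order matching \eqref{eq:divU} is essential. A divergence error of order one in the layer would cost $\delta$ in place of $\delta^3$, and Step 3 would fail.

Next, $|(JP)(\eta)-\bar f|\le C|\theta|$ and $\|\partial_t\eta-b\|_{L^2}^2\le CY$. Together with Lemma~\ref{lem:shell}, this gives $|\cI_4|\le CY$.

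Finally, on $\Gamma_\eta$ both $|U-bn|$ and $\mathrm dS/\mathrm dy$ are bounded by $C(1+|\nabla\eta|)$. Moreover $\|b\|_{H^1}\le C$. The Cauchy--Schwarz inequality for $\cV$ therefore gives
\[
|\cI_5|\le\tfrac12\cK+\tfrac12\cV(U,b;U,b)\le\tfrac12\cK+C(\nu+\lambda+\kappa).
\]

We insert these bounds in \eqref{eq:rei} and use the coercivity in Lemma~\ref{lem:shell}. Its lower order term is controlled by
\[
\|\theta(t)\|_{L^2}^2\le\|\theta(0)\|_{L^2}^2+\int_0^tY\dd t' .
\]
We obtain
\[
\cE_\delta(t)+\cD(t)\le C\big(\cE_\delta(0)+\nu+\lambda+\kappa+\delta^3\big)+C\int_0^t(\cE_\delta+\cD)\dd t' .
\]
By Lemma~\ref{lem:U}(c) and \eqref{eq:layer}, we have $\cE\le C(\cE_\delta+\delta^3)$ and $\cE_\delta\le C(\cE+\delta^3)$. Gronwall's inequality gives
\begin{equation}\label{eq:gron}
\cE(t)+\cD(t)\le C_1(\cX+\delta^3)\qquad\text{for a.e. }t<\tau,
\end{equation}
where $C_1$ depends neither on $\delta$ nor on $\tau$.

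\smallskip
\textbf{Step 3: The choice of the layer.}
The function $\varsigma$ is continuous, and Sobolev's embedding gives $\varsigma^2\le C_2\cE$. We may assume $C_1\ge1$. Decrease $\delta_0$ so that $8C_1C_2\delta_0\le1$, and put $c_*=\delta_0^3$.

Let $\delta>0$ satisfy $\cX\le\delta^3\le c_*$. Then $\varsigma(0)^2\le C_2\delta^3<\delta^2$. On every interval on which \eqref{eq:boot} holds, \eqref{eq:gron} and continuity give
\[
\varsigma^2\le2C_1C_2\delta^3\le\tfrac14\delta^2 .
\]
Hence $\varsigma$ never reaches $\delta$, and \eqref{eq:gron} holds on all of $(0,T')$.

If $\cX>0$, we take $\delta=\cX^{1/3}$. If $\cX=0$, we let $\delta\to0$ along a sequence. In both cases we obtain \eqref{eq:main}. Since $\varsigma\le\delta_0/2$, the displacement stays away from $z_0$ and $z_1$. This proves part (i).

\smallskip
\textbf{Step 4: The low Mach number limit.}
For part (ii), we use the field $U$ built from the incompressible strong solution. We take $h=H'(1)+\bar p$, $R=(H')^{-1}(h)$ and $P=p(R)$. For large $a$, we have $R=1+O(a^{-1})$ and $P=\bar p+O(a^{-1})$, and \eqref{eq:thermo} holds.

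Since $p_e=a$, we have $H(\rho)-H'(1)\rho=H(\rho|1)\ge0$. By conservation of mass, \eqref{eq:en} again bounds $(\eta,\partial_t\eta)$, uniformly in $a$. The derivation of \eqref{eq:rei} is unchanged, and \eqref{eq:convex} and \eqref{eq:layer} hold uniformly for large $a$. Because $\nabla h=\nabla\bar p$, the terms $\cI_1$, $\cI_2$ and $\cI_5$ are estimated as before.

Since $\dv U=0$ in $\Omega_\eta$, \eqref{eq:convex} gives
\[
|\cI_3|\le C\int_{\Omega_\eta}|\rho-R|\le C(\cF_f+a^{-1}).
\]
Also $|(JP)(\eta)-\bar f|\le C(|\theta|+a^{-1})$, so that $|\cI_4|\le C(Y+a^{-2})$. Thus \eqref{eq:gron} holds with $a^{-1}$ added to $\cX$, and Step 3 applies. This completes the proof of Theorems~\ref{thm:ws} and~\ref{thm:lim}.\qed

\appendix
\section{Comparison with the usual weak formulation}\label{app}

Let $\nu,\kappa>0$ and $\lambda\ge0$. By a \emph{finite-energy weak solution} we mean a triple $(\rho,u,\eta)$ that satisfies items (1), (2) and (4) of Definition~\ref{def:sol} with $\cD=0$, the integrability conditions
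\begin{equation}\label{eq:int}
\rho u\in L^2_tL^2_x,\qquad\rho|u|^2\in L^1_tL^2_x,
\end{equation}
and, for a.e.\ $t$, the identity
\begin{multline}\label{eq:usual}
\Big[\int_{\Omega_\eta}\rho u\cdot\varphi+\int_M\partial_t\eta\,b\Big]_0^t\\
=\int_0^t\Big(\mathcal N(\varphi)+\int_M\partial_t\eta\,\partial_tb-\langle K'(\eta),b\rangle-\cV(u,\partial_t\eta;\varphi,b)\Big)\dd t' .
\end{multline}
The test pairs in \eqref{eq:usual} are those with
\[
\varphi\in L^\infty_tH^1(\Omega^*)\cap H^1_tL^2(\Omega^*),\qquad b\in L^\infty_tH^2(M)\cap H^1_tL^2(M),
\]
such that $\varphi$ is tangent to $\Sigma$ and $\varphi^z-\varphi^\parallel\cdot\nabla\eta=b$ on $\Gamma_\eta$. In $\Omega_\eta$, the divergence of $\varphi$ is required to be bounded in case (C) and zero in case (I).

The usual regularity class includes $u\in L^2_tL^r_x$ for all $r<6$. This implies \eqref{eq:int} in case (I), in case (C) with $\gamma>6$, and whenever the density is bounded.

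\begin{theorem}
Let $(\rho,u,\eta)$ be a finite-energy weak solution, and assume one of the following.
\begin{enumerate}[(a)]
\item $A$ does not depend on $\eta$, and $B$ is affine in $\nabla\eta$.
\item $\nabla^2\eta\in L^2_tL^q(M)$ for some $q>2$.
\end{enumerate}
Then $(\rho,u,\eta,0)$ is a dissipative solution.
\end{theorem}

Condition (a) covers linear shells and the nonlinear Koiter energy over a flat reference surface. Condition (b) is of the type obtained for nonlinear shells in \cite{MS}. No norm in \eqref{eq:int} or in (b) enters the constants of Theorem~\ref{thm:lim}.

\begin{proof}
Let $\varphi$ be adapted to $\eta$ on $[0,\tau]$, with associated $w$ and $b$. We approximate $(\varphi,b)$ by admissible pairs.

\smallskip
\textbf{Step 1: Correction of the normal component.}
Write $w=\sum_jw_j$, with each $w_j$ supported in a chart. Let $\eta^j_\ell$ be the convolution of $\eta$ in that chart with an even mollifier $\phi_\ell$. Set
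\[
m_\ell=\sum_jw_j\cdot\nabla(\eta-\eta^j_\ell),\qquad f_\ell=J(\eta)m_\ell-c_\ell,
\]
where $c_\ell(t)$ is the mean of $J(\eta)m_\ell$ over $M$.

Since $\kappa>0$, we have $\partial_t\eta\in L^2_tH^1$. As $\ell\to0$, both $m_\ell$ and $f_\ell$ therefore tend to zero in $H^1_tL^2$. They also tend to zero in $H^1(M)$ for every $t$, with a uniform bound. Moreover $c_\ell\to0$ in $H^1(0,\tau)$.

Choose a smooth function $\zeta(z)$ that vanishes near $z_0$ and equals $1$ on a neighborhood of $[\min\eta,z_1]$. Define
\[
F_\ell=\frac1{J(y,z)}\big(-\zeta'\nabla\Delta^{-1}f_\ell,\ \zeta f_\ell\big),\qquad\varphi_\ell=\varphi+F_\ell,\qquad b_\ell=b+m_\ell-\frac{c_\ell}{J(\eta)},
\]
with $F_\ell=0$ below the collar. Then $\dv F_\ell=0$, and $\varphi_\ell^z-\varphi_\ell^\parallel\cdot\nabla\eta=b_\ell$ on $\Gamma_\eta$. Furthermore,
\[
b+m_\ell=\varphi^z(\eta)-\sum_jw_j\cdot\nabla\eta^j_\ell\in L^\infty_tH^2 .
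\]
Thus $(\varphi_\ell,b_\ell)$ is admissible in \eqref{eq:usual}.

The pressure term does not depend on $\ell$. Neither does the friction term, because $\varphi_\ell-b_\ell n=\varphi-bn$ on $\partial\Omega_\eta$. By \eqref{eq:int} and dominated convergence in time, all other terms converge to their counterparts in \eqref{eq:mom}, except possibly $\langle K'(\eta),w_j\cdot\nabla\eta^j_\ell\rangle$.

\smallskip
\textbf{Step 2: The elastic term.}
We work in one chart, drop the index $j$, and write $X=\partial^2\eta$ and $X_\ell=\phi_\ell*X$. The only contribution to $\langle K'(\eta),w\cdot\nabla\eta_\ell\rangle$ that contains third derivatives is
\[
\int\big(w^kA[X,\partial_kX_\ell]+w^kB:\partial_kX_\ell\big)\dd y .
\]
After an integration by parts, its second part converges to $-\int\partial_k(w^kB):X$.

For the first part, put $\alpha^k=w^kA(y,\eta)$. Since $\partial_k\phi_\ell$ is odd and $\alpha^k$ is symmetric, this part equals
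\[
\frac12\iint\partial_k\phi_\ell(y-y')\big(\alpha^k(y)-\alpha^k(y')\big)[X(y),X(y')]\dd y\dd y' .
\]
As in the commutator lemma of DiPerna and Lions \cite{DL}, this is bounded by $C\|\nabla\alpha\|_{L^r}\|X\|_{L^q}^2$, where $\frac1r+\frac2q=1$. For smooth $\alpha$ and $X$ it converges to $-\frac12\int(\partial_k\alpha^k)[X,X]$, and by density it does so in general. Under (a), $\alpha$ is $C^1$ and we take $q=2$. Under (b), $r<\infty$ and $\alpha\in L^\infty_tW^{1,r}$.

The terms without third derivatives converge by H\"older's inequality. All terms are bounded by $C(1+\|X\|_{L^q}^2)$, which is integrable in time.

In the sum of the limits, the derivatives of $A$ and $B$ with respect to $\eta$ and $\partial\eta$ cancel. The identity $\int\partial_k(w^kW)=0$ then leaves exactly the right-hand side of \eqref{eq:inner}. Hence \eqref{eq:mom} holds with $\cD=0$.
\end{proof}

\end{document}
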